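\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Ai}{\mathrm{Ai}}

\begin{document}
\title{The whole hard-to-soft edge transition: sharp exponential moments,\\ merging singularities and optimal rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

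\begin{abstract}
We study the counting function of the Bessel point process, uniformly in the parameter $\alpha>-1$. We prove 1) a formula for its joint exponential moments at $m$ points above the edge, with error at most $C_m(U+U^3)/\Delta$, where $U$ is the size of the exponents and $\Delta$ is the smallest distance between the points or to the edge, measured in mean spacings, 2) the optimality of this bound, 3) asymptotics when any number of points merge or stay near the edge, and 4) matching upper and lower bounds for the global rigidity. The first result needs no relation between $\alpha$, the points and the exponents. The proofs rest on averaging for a Hamiltonian system.
\end{abstract}

\section{Introduction and statement of results}

Take an $n\times(n+\alpha)$ matrix $X$ with independent standard complex Gaussian entries. For fixed $\alpha$ and large $n$, the bottom of the spectrum of $XX^*$ is governed by the Bessel point process \cite{For}. Increasing $\alpha$ opens a gap between the origin and the first point, and near the end of this gap the Bessel process turns into the Airy process \cite{BF,DLV}. This is the hard-to-soft edge transition. We describe the counting statistics along all of it.

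\medskip For $\alpha>-1$, put $\varphi(x)=J_\alpha(\sqrt x)$ and $\psi(x)=x\varphi'(x)$. The Bessel process is the determinantal process on $(0,+\infty)$ with kernel
\begin{equation}\label{kernel}
K(x,y)=\frac{\varphi(x)\psi(y)-\psi(x)\varphi(y)}{x-y}=\frac14\int_0^1\varphi(sx)\varphi(sy)\,ds .
\end{equation}
Write $N_\alpha(x)$ for its number of points in $(0,x]$. For $0<x_1<\dots<x_m$ and $\vec u\in\mathbb R^m$, we consider
\[
E_\alpha(\vec x,\vec u)=\mathbb E\Big[\prod_{j=1}^m e^{u_jN_\alpha(x_j)}\Big].
\]

For fixed $\alpha$, the large $r$ asymptotics of $E_\alpha(r\vec x,\vec u)$ are due to Bothner, Its and Prokhorov \cite{BIP} for $m=1$ and to Charlier \cite{Ch} for all $m$. Their Airy counterparts are in \cite{BB,CC1}. Charlier and Lenells \cite[Theorem 1.1]{CL} treated $\alpha=a\sqrt r\to+\infty$, with $\vec u$ bounded, in three regimes:
\begin{enumerate}
\item $a$ and $\vec x$ of order $1$, with error $\bigO(r^{-1/2}\log r)$;
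\item $a\to0$ and $\vec x$ of order $1$, with the same error;
\item $a$ fixed and all $x_j-a^2$ of the same order $\delta\to0$, with error $\bigO(\delta^{-4}r^{-1/2}\log r)$.
\end{enumerate}
The third regime stops at $\delta\approx r^{-1/8}$, whereas the Airy scale is $\delta=r^{-1/3}$. Points on different scales, merging points and growing exponents are not covered either. Theorem \ref{thm:main} replaces the three regimes by one inequality with none of these restrictions.

\medskip For $x,y>\alpha^2$, let
\begin{gather*}
\nu_\alpha(x)=\frac1\pi\int_{\alpha^2}^x\frac{\sqrt{s-\alpha^2}}{2s}\,ds,\qquad
\sigma_\alpha^2(x)=\frac1{2\pi^2}\log\frac{4(x-\alpha^2)^{3/2}}{x},\\
\Sigma_\alpha(x,y)=\frac1{2\pi^2}\log\frac{\sqrt{x-\alpha^2}+\sqrt{y-\alpha^2}}{|\sqrt{x-\alpha^2}-\sqrt{y-\alpha^2}|}.
\end{gather*}
Set $\nu_\alpha=0$ on $[0,\alpha^2]$ and $\mu_\alpha=\nu_\alpha+\max\{-\alpha,0\}$. Let $\cG(u)=\log\big(G(1+\frac u{2\pi i})G(1-\frac u{2\pi i})\big)$, with $G$ the Barnes function. For $\alpha>0$, the main term found in \cite{CL} is
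\[
\cM_\alpha(\vec x,\vec u)=\sum_{j=1}^m\Big(u_j\mu_\alpha(x_j)+\frac{u_j^2}2\sigma_\alpha^2(x_j)+\cG(u_j)\Big)+\sum_{j<l}u_ju_l\Sigma_\alpha(x_j,x_l).
\]
We use it for all $\alpha>-1$, and we write $\cE_\alpha=\log E_\alpha-\cM_\alpha$ for the error.

\begin{theorem}[Exponential moments for all values of the parameters]\label{thm:main}
For each $m\ge1$ there is a constant $C_m$ such that, for all $\alpha>-1$, all $\alpha^2=x_0<x_1<\dots<x_m$ and all $\vec u\in\mathbb R^m$,
\begin{equation}\label{main}
|\cE_\alpha(\vec x,\vec u)|\le C_m\frac{U+U^3}{\Delta},\qquad\text{where}\quad U=\sum_{j=1}^m|u_j|,\quad \Delta=\min_{1\le j\le m}\big(\nu_\alpha(x_j)-\nu_\alpha(x_{j-1})\big).
\end{equation}
Moreover, if $U\le U_0$ and $\Delta\ge2$, then every derivative of order $p$ in $\vec u$ satisfies
\begin{equation}\label{mainder}
|\partial_u^p\cE_\alpha(\vec x,\vec u)|\le C_{m,p,U_0}\frac{(\log\Delta)^p}{\Delta}.
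\end{equation}
\end{theorem}

\begin{remark}
In regimes 1 and 2, $\Delta\asymp\sqrt r$ and the error is $\bigO(r^{-1/2})$. (Regime 1 also allows points below the edge; for these, see part 3 of Theorem \ref{thm:merge}.) In regime 3, with mutual distances of order $\delta$, the error is $\bigO(\delta^{-3/2}r^{-1/2})$. This tends to $0$ as soon as $\delta r^{1/3}\to+\infty$. By \eqref{mainder}, the formulas of \cite{CL} for the mean, variance and covariance of $N_\alpha$ also hold whenever $\Delta\to+\infty$.
\end{remark}

The bound \eqref{main} is attained already for $m=1$, and for every $\alpha$.

\begin{theorem}[Optimality]\label{thm:sharp}
There are absolute constants $c,C>0$ such that, for all $\alpha>-1$, $u\in\mathbb R$ and $\Delta\ge C(1+|u|)$,
\begin{equation}\label{sharp1}
\max_{x:\ \Delta\le\nu_\alpha(x)\le\Delta+2}|\cE_\alpha(x,u)|\ge c\,\frac{|u|+|u|^3}{\Delta}.
\end{equation}
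In the same range, if $\nu_\alpha(x)=\Delta$, then
\begin{equation}\label{sharp2}
\cE_\alpha(x,u)=\frac{u^3}{48\pi^3}\,\frac{3x+14\alpha^2}{(x-\alpha^2)^{3/2}}+\bigO\Big(\frac{|u|+u^2}{\Delta}+\frac{u^4}{\Delta^2}\Big).
\end{equation}
\end{theorem}

Let $E_\Ai(\vec y,\vec u)$ be defined like $E_\alpha$, with $N_\alpha(x_j)$ replaced by the number of points of the Airy process in $[-y_j,+\infty)$. Let $\cM_\Ai$ be defined like $\cM_\alpha$, using $\mu_\Ai(y)=\frac2{3\pi}y^{3/2}$, $\sigma^2_\Ai(y)=\frac3{4\pi^2}\log(4y)$ and $\Sigma_0$.

\begin{corollary}[The Airy process, and matching on the full range]\label{cor:airy}
Let $0=y_0<y_1<\dots<y_m$.
\begin{enumerate}
\item For all $\vec u\in\mathbb R^m$, the difference $\log E_\Ai-\cM_\Ai$ satisfies \eqref{main} with $\Delta=\min_j(\mu_\Ai(y_j)-\mu_\Ai(y_{j-1}))$.
\item Fix $\vec y$ and $\vec u$, and define $x_j$ by $\mu_\alpha(x_j)=\mu_\Ai(sy_j)$. As $s\to+\infty$ with $s\alpha^{-2/3}\to0$,
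\[
\log E_\alpha(\vec x,\vec u)=\log E_\Ai(s\vec y,\vec u)+\bigO\big(s^{-3/2}+s\alpha^{-2/3}\big).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Put $x_j=\alpha^2+2^{2/3}\alpha^{4/3}y_j$ and let $\alpha\to+\infty$. Then $\cM_\alpha\to\cM_\Ai$, and $(N_\alpha(x_j))_j$ converges in law to its Airy analogue \cite{BF,DLV}. Applying \eqref{main} to $2\vec u$ gives uniform integrability, so $E_\alpha\to E_\Ai$ and part 1 follows. In part 2 we have $x_j-\alpha^2=2^{2/3}\alpha^{4/3}sy_j(1+\bigO(s\alpha^{-2/3}))$. Hence the two main terms differ by $\bigO(s\alpha^{-2/3})$, while both errors are $\bigO(s^{-3/2})$.
\end{proof}

For $m=1$ and $-y^{1/2-\epsilon}<u\le0$, part 1 was known with the error $\bigO(|u|^3y^{-3/2}+|u|y^{-1})$ \cite[Theorem 1.2]{BB}. A similar result for the sine process is in \cite{BDIK}.

\subsection{Merging points and points near the edge}

If $\Delta$ stays bounded, some points are at a microscopic distance from each other or from the edge. To describe the first situation, let $S$ be the projection on $L^2(\mathbb R)$ with kernel $\frac{\sin\pi(s-t)}{\pi(s-t)}$, and let
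\[
S_u=S\big(Se^{u\mathbf 1_{(-\infty,0]}}S+1-S\big)^{-1}S .
\]
For $0=t_1<\dots<t_m$ and $\bar u=u_1+\dots+u_m$, put
\begin{multline*}
\cE_{\sin}(\vec t,\vec u)=\log\det\Big(1+S_{\bar u}\big(e^{\sum_ju_j\mathbf 1_{(0,t_j]}}-1\big)\Big)-\sum_ju_jt_j\\
+\sum_{j<l}\frac{u_ju_l}{2\pi^2}\log\big(2\pi(t_l-t_j)\big)+\cG(\bar u)-\sum_j\cG(u_j).
\end{multline*}
This function does not involve $\alpha$. When $\bar u=0$, the determinant is an exponential moment of the sine process.

\begin{theorem}[Arbitrary configurations]\label{thm:merge}
Fix $m$ and $U_0$. There is $C>0$ such that the following hold for all $\alpha>-1$, $0<x_1<\dots<x_m$ and $U\le U_0$. In parts 2 and 3, $1\le n\le m$; a prime denotes the first $n$ entries of a vector, and a double prime the remaining ones.
\begin{enumerate}
\item If $\nu_\alpha(x_1)\ge C$ and $t_j=\nu_\alpha(x_j)-\nu_\alpha(x_1)$, then
\[
|\cE_\alpha(\vec x,\vec u)-\cE_{\sin}(\vec t,\vec u)|\le\frac C{\nu_\alpha(x_1)} .
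\]
\item If $n<m$ and $\nu_\alpha(x_{n+1})\ge8(1+\nu_\alpha(x_n))$, then
\[
\Big|\log\frac{E_\alpha(\vec x,\vec u)}{E_\alpha(\vec x',\vec u')E_\alpha(\vec x'',\vec u'')}\Big|\le C\Big(\frac{1+\nu_\alpha(x_n)}{\nu_\alpha(x_{n+1})}\Big)^{1/3}.
\]
\item Fix $\delta>0$. If $\alpha\ge1$ and $x_n\le(1-\delta)\alpha^2$, then $\log E_\alpha(\vec x,\vec u)-\log E_\alpha(\vec x'',\vec u'')$ and each of its derivatives in $\vec u$ are $\bigO(e^{-c\alpha})$, with $c=c(\delta)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part 1 assumes nothing about the distances between the points, and its rate is optimal by Theorem \ref{thm:sharp}. Along a subsequence, every sequence of parameters with $\vec u$ bounded is described by parts 1 and 2. The points with $\nu_\alpha(x_j)$ bounded split off as a factor which lives on the microscopic scale of the edge, and part 1 applies to the others.

For Toeplitz determinants, two merging Fisher--Hartwig singularities were analysed by Claeys and Krasovsky \cite{CK}. Any number of them were treated, up to a bounded factor, by Fahs \cite{Fahs}. See \cite{CMNN} for recent results on the circular $\beta$-ensemble.
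\end{remark}

\subsection{Rigidity}

Let $\xi_{\alpha,1}<\xi_{\alpha,2}<\cdots$ be the points of the Bessel process. The bound $|\mu_\alpha(\xi_{\alpha,j})-j|\le(\frac1\pi+\epsilon)\log j$ is known to hold with high probability for fixed $\alpha$ and all large $j$ \cite{CC2}, and for $\alpha=\bigO(\sqrt r)$ and $j\asymp\sqrt r$ \cite{CL}. The constant $\frac1\pi$ was expected to be sharp, see \cite[Remark 3]{Ch} and \cite[Remark 1.3]{CC2}. We prove this. Sharp results for other ensembles can be found in \cite{ABB,HP,CFLW,LY}.

\begin{theorem}[Optimal rigidity]\label{thm:rig}
Fix $\epsilon>0$ and $\lambda>1$. With probability tending to $1$ as $n\to+\infty$, uniformly in $\alpha>-1$, we have for both signs
\[
\Big(\frac1\pi-\epsilon\Big)\log n\le\max_{n\le j\le\lambda n}\pm\big(\mu_\alpha(\xi_{\alpha,j})-j\big)\le\max_{1\le j\le\lambda n}|\mu_\alpha(\xi_{\alpha,j})-j|\le\Big(\frac1\pi+\epsilon\Big)\log n .
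\]
\end{theorem}

Letting $\alpha\to+\infty$ at fixed $n$ gives the same statement for the Airy process.

\paragraph{Outline.} The proof in \cite{CL} is a Riemann--Hilbert analysis; ours uses differential equations in $\vec x$. Section \ref{sec:back} recalls the Hamiltonian system behind $E_\alpha$ and puts it in a closed form. In Section \ref{sec:osc} we rewrite it as $m$ oscillators with coupling of size $(1+U)/\Delta$. In Section \ref{sec:main} we move the points to infinity at different speeds, keeping $\alpha$ fixed, and apply the classical method of averaging \cite{AKN}. The averaged Hamiltonians are exactly the derivatives of $\cM_\alpha$, and the constant of integration is supplied by \cite{Ch}. Theorems \ref{thm:sharp}, \ref{thm:merge} and \ref{thm:rig} are proved in Sections \ref{sec:sharp}, \ref{sec:merge} and \ref{sec:rig}.

Unless stated otherwise, constants depend only on $m$. By continuity, we may assume that all $u_j$ are nonzero whenever we use the Hamiltonian system.

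\section{Background from \cite{TW,Ch}}\label{sec:back}

\subsection{Asymptotics for fixed $\alpha$}
Fix $\alpha>-1$ and $\vec u\in\mathbb R^m$. By \cite[Theorem 1.1]{Ch}, as $r\to+\infty$,
\begin{multline*}
\log E_\alpha(r\vec x,\vec u)=\sum_j\Big(u_j\Big(\frac{\sqrt{rx_j}}\pi-\frac\alpha2\Big)+\frac{u_j^2}{4\pi^2}\log(4\sqrt{rx_j})+\cG(u_j)\Big)\\
+\sum_{j<l}u_ju_l\Sigma_0(x_j,x_l)+\bigO\Big(\frac{\log r}{\sqrt r}\Big),
\end{multline*}
uniformly for $\vec x$ in compact subsets of $\{0<x_1<\dots<x_m\}$. Since $\mu_\alpha(x)=\frac{\sqrt x}\pi-\frac\alpha2+o(1)$ as $x\to+\infty$, it follows that
\begin{equation}\label{input}
\lim_{r\to+\infty}\cE_\alpha(r\vec x,\vec u)=0,\qquad\text{locally uniformly in }\vec x .
\end{equation}
This is the only asymptotic result on determinants that our theorems rely on.

\subsection{Differential identities}
The kernel \eqref{kernel} defines an orthogonal projection $K$ of infinite rank on $L^2(0,+\infty)$. Bessel's equation reads $x\psi'=\frac14(\alpha^2-x)\varphi$, so
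\begin{equation}\label{diag}
xK(x,x)=\psi(x)^2+\frac{x-\alpha^2}4\varphi(x)^2=\frac14\int_0^x\varphi(s)^2ds .
\end{equation}
For a bounded function $w$ with $\inf\re w>0$, let
\[
L_w=K(KwK+1-K)^{-1}K=(1+K(w-1))^{-1}K .
\]
Its kernel is $L_w(x,y)=\langle(KwK+1-K)^{-1}K(\cdot,y),K(\cdot,x)\rangle$. Therefore
\begin{equation}\label{pos}
|L_w(x,y)|\le\frac{\sqrt{K(x,x)K(y,y)}}{\inf\re w}.
\end{equation}

Now take $w=\exp(\sum_ju_j\mathbf 1_{(0,x_j]})$, so that $E_\alpha=\det(1+K(w-1))$. Write $L=L_w$ and $\gamma_j=w(x_j-)-w(x_j+)$. Let $F=(Q,P)^T$ solve $(1+K(w-1))F=(\varphi,\psi)^T$; then $x^{-\alpha/2}F(x)$ is entire. With $y\wedge z=y_1z_2-y_2z_1$, we have the standard identities \cite{IIKS,TW}
\begin{equation}\label{ident}
L(x,y)=\frac{F(x)\wedge F(y)}{x-y},\qquad \partial_{x_j}F(x)=-\gamma_jL(x,x_j)F(x_j),\qquad\partial_{x_j}\log E_\alpha=\gamma_jL(x_j,x_j).
\end{equation}

\subsection{The Hamiltonian system}
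Systems of the following kind go back to \cite{JMMS} for the sine kernel and to \cite{TW} for the Bessel kernel; see \cite{CD} for several discontinuities. We need a normalization without auxiliary unknowns, so we give the derivation. Put $q_j=Q(x_j)$ and $\sa=\sum_j\gamma_jq_j^2$.

\begin{lemma}\label{lem:ham}
Where $1+\sa\ne0$, there is a smooth function $\chi(\vec x,\vec u)$ such that, with $p_j=P(x_j)-\chi q_j$,
\begin{equation}\label{H}
\partial_{x_j}\log E_\alpha=H_j:=\frac{\gamma_j}{x_j}\Big[(1+\sa)p_j^2+\frac14\Big(x_j-\frac{\alpha^2}{1+\sa}\Big)q_j^2\Big]-\sum_{l\ne j}\gamma_j\gamma_l\frac{(q_jp_l-p_jq_l)^2}{x_j-x_l}.
\end{equation}
Moreover $\frac{dq_j}{dx_l}=\{q_j,H_l\}$ and $\frac{dp_j}{dx_l}=\{p_j,H_l\}$, where
\[
\{f,g\}=\sum_j\frac1{2\gamma_j}(\partial_{q_j}f\,\partial_{p_j}g-\partial_{p_j}f\,\partial_{q_j}g).
\]
Along this solution, $\{H_j,H_l\}=0$.
\end{lemma}

\begin{proof}
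Write $(f,g)_w=\int fg\,(w-1)$ and $\mathcal D=x\partial_x+\sum_jx_j\partial_{x_j}$. By \eqref{kernel}, $\partial_r(rK(rx,ry))=\frac14\varphi(rx)\varphi(ry)$. We dilate the equation for $F$, and separately commute $K$ with $x$, to get
\begin{align*}
(1+K(w-1))\mathcal DF&=\big(\psi,\tfrac14(\alpha^2-x)\varphi\big)^T-\tfrac14\varphi\,(\varphi,F)_w,\\
(1+K(w-1))(xQ)&=x\varphi-(\psi,Q)_w\,\varphi+(\varphi,Q)_w\,\psi .
\end{align*}
Hence $\mathcal DQ=P-bQ$ and $\mathcal DP=(\tilde b-\frac x4)Q+bP$, where $b=\frac14(\varphi,Q)_w$ and $\tilde b$ do not depend on $x$. Define traceless matrices $A_j$ by $A_jy=\gamma_j(y\wedge F(x_j))F(x_j)$. By \eqref{ident}, $\partial_{x_j}F=-\frac{A_j}{x-x_j}F$. It follows that
\begin{equation}\label{lax}
F'=\Big(\frac{A_0}x-\frac{\sigma_-}4+\sum_{j=1}^m\frac{A_j}{x-x_j}\Big)F,\qquad \sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad A_0=\begin{pmatrix}-b&1\\ \tilde b&b\end{pmatrix}-\sum_{j=1}^mA_j .
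\end{equation}
Note that $(A_0)_{12}=1+\sa$. For small $\vec u$, the value of $x^{-\alpha/2}F$ at $0$ is nonzero, so it is an eigenvector of $A_0$ with eigenvalue $\frac\alpha2$. By analyticity, $\det A_0=-\frac{\alpha^2}4$ for all $\vec u$.

Let $\chi=-(A_0)_{11}/(1+\sa)$. Replace $F$ by $(1-\chi\sigma_-)F$, and conjugate $A_0,\dots,A_m$ accordingly. This preserves the formula for $L$, the definition of $A_j$ for $j\ge1$, and the differential equation in \eqref{lax}. We now have
\[
A_0=\begin{pmatrix}0&1+\sa\\ \frac{\alpha^2}{4(1+\sa)}&0\end{pmatrix},\qquad \partial_{x_l}F=-\Big(\frac{A_l}{x-x_l}+\chi_l\sigma_-\Big)F,\qquad\chi_l:=\partial_{x_l}\chi .
\]
The entries of $F$ are linearly independent over the rational functions, because $L$ has infinite rank. So the compatibility condition of the two equations for $F$ holds as a matrix identity. Its residue at $x=0$ is $\partial_{x_l}A_0=[A_l/x_l-\chi_l\sigma_-,A_0]$, and the $(1,1)$ entry gives
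\[
\chi_l=\frac{\gamma_l}{x_l}\Big(p_l^2+\frac{\alpha^2q_l^2}{4(1+\sa)^2}\Big).
\]
This is the derivative of $H_l$ with respect to $\sa$.

Put $F_j=(q_j,p_j)^T$ and $B_j=\frac{A_0}{x_j}-\frac{\sigma_-}4+\sum_{l\ne j}\frac{A_l}{x_j-x_l}$. Then $F'(x_j)=B_jF_j+\gamma_jL(x_j,x_j)F_j$. Thus $L(x_j,x_j)=(B_jF_j)\wedge F_j$, which is \eqref{H}. Also,
\[
\frac{dF_j}{dx_j}=(B_j-\chi_j\sigma_-)F_j,\qquad\frac{dF_j}{dx_l}=-\Big(\frac{A_l}{x_j-x_l}+\chi_l\sigma_-\Big)F_j\quad(l\ne j).
\]
These are Hamilton's equations: the terms with $\chi_l$ come from the dependence of $\sa$ on $q_j$. Finally, $\frac{dH_j}{dx_l}=\frac{\partial H_j}{\partial x_l}+\{H_j,H_l\}$. Both derivatives are symmetric in $j,l$ and the bracket is antisymmetric, so the bracket vanishes.
\end{proof}

\section{Reduction to weakly coupled oscillators}\label{sec:osc}

\subsection{First transformation: $x\mapsto\theta$}
For $x>\alpha^2$ we use the variable $\theta=\pi\nu_\alpha(x)$, and a prime now denotes $d/d\theta$. Let $k=\sqrt{x-\alpha^2}$ and $\beta=\alpha/k$. Since $\theta=\int_0^k\frac{s^2ds}{s^2+\alpha^2}$ lies between $\frac{k^3}{3x}$ and $\frac{k^3}x$, we have
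\begin{equation}\label{k}
x'=\frac{2x}k,\qquad k'=1+\beta^2,\qquad \kappa:=\frac{k'}k=\frac x{k^3}\in\Big[\frac1{3\theta},\frac1\theta\Big].
\end{equation}
In particular $k\ge\theta$, the functions $k'$ and $\kappa$ are nonincreasing, $k''=\bigO(k'/\theta)$ and $k'''=\bigO(k'/\theta^2)$. A subscript $j$ will mean evaluation at $x_j$. Writing $\frac{k_j+k_l}{|k_j-k_l|}=\coth\frac12|\log\frac{k_j}{k_l}|$ and using $\coth\frac s3\le3\coth s$, we deduce from \eqref{k} that
\begin{equation}\label{rough}
2\pi^2\sigma_\alpha^2(x_j)=\log\theta_j+\bigO(1),\qquad2\pi^2\Sigma_\alpha(x_j,x_l)=\log\frac{\theta_j+\theta_l}{|\theta_j-\theta_l|}+\bigO(1).
\end{equation}

\begin{lemma}\label{lem:dens}
There is an absolute constant $C$ such that $xK(x,x)\le Ck$ whenever $\theta\ge1$.
\end{lemma}
\begin{proof}
The functions $y_1=\sqrt{k/2}\,\varphi$ and $y_2=\sqrt{2/k}\,\psi$ satisfy $y_1'=y_2+\frac\kappa2y_1$ and $y_2'=-y_1-\frac\kappa2y_2$. So $W=y_1^2+y_2^2+\kappa y_1y_2$ satisfies $W'=\kappa'y_1y_2$. Since $\kappa\le1$, we have $|y_1y_2|\le\frac12(y_1^2+y_2^2)\le W$, and hence $|W'|\le|\kappa'|W$. The large argument asymptotics of $J_\alpha$ give $W\to\frac1\pi$ as $\theta\to+\infty$. Thus $W\le e/\pi$ for $\theta\geq 1$. By \eqref{diag}, $xK(x,x)=\frac k2(y_1^2+y_2^2)\le kW$.
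\end{proof}

We call a function of $\vec\theta$ \emph{regular} if it is a linear combination, with constant coefficients, of the functions
\begin{equation}\label{basic}
\frac1{k_j+k_l},\qquad\frac{\beta_i\beta_n}{k_j+k_l},\qquad 1\le i,j,l,n\le m .
\end{equation}
These are nonnegative, and nonincreasing in each variable. Put
\[
c^\pm_{jl}=\frac{k_j'}{2(k_j\pm k_l)},\qquad d_{jl}=|\theta_j-\theta_l| .
\]
Then $\kappa_j$, $1/k_l$, $\beta_j^2/k_l$ and $c_{jl}^+$ are regular.

\begin{lemma}\label{lem:coef}
Let $p\in\{0,1,2\}$. The derivatives of order $p$ of a regular function are $\bigO(\theta_1^{-1-p})$. Those of $c^-_{jl}$ are $\bigO(\min\{\theta_1,d_{jl}\}^{-1-p})$.
\end{lemma}
\begin{proof}
The functions \eqref{basic} are at most $\kappa_1\le1/\theta_1$. By \eqref{k} and the bound on $k''$, each derivative gains a factor $\bigO(1/\theta_1)$. For $j<l$,
\[
k_l-k_j\ge k_j\log\frac{k_l}{k_j}\ge\frac{k_j}3\log\frac{\theta_l}{\theta_j}\ge\frac{k_jd_{jl}}{3\theta_l},\qquad\text{so}\qquad\frac{k_l'}{k_l-k_j}\le\frac{k_j'}{k_l-k_j}\le\frac3{\theta_j}+\frac3{d_{jl}} .
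\]
The second claim follows from this and the bounds on $k''$ and $k'''$.
\end{proof}

\subsection{Second transformation: $(q,p)\mapsto(I,Z)$}
Assume $x_1>\alpha^2$ and $1+\sa\ne0$. Define
\[
I_j=\gamma_j\Big(\frac{k_j}2q_j^2+\frac2{k_j}p_j^2\Big),\quad X_j=\gamma_j\Big(\frac{k_j}2q_j^2-\frac2{k_j}p_j^2\Big),\quad Y_j=2\gamma_jq_jp_j,\quad Z_j=X_j+iY_j .
\]
Then $|Z_j|=|I_j|$ and $\sa=\sum_l(I_l+X_l)/k_l$. With $\rho=\sum_j|I_j|$, we thus have $|\sa|\le2\rho/\theta_1$. Variables with different indices Poisson commute, and
\[
\{Z_j,I_j\}=-2iZ_j,\qquad\{I_j,Y_j\}=2X_j,\qquad\{X_j,Y_j\}=2I_j .
\]
Let
\[
h_j=\frac{d}{d\theta_j}\log E_\alpha=\frac{2x_j}{k_j}H_j,\qquad g_j=h_j+\frac{\kappa_j}2Y_j .
\]
At fixed $(q,p)$, the $\theta_j$-derivative of $(I_j,X_j,Y_j)$ is $\kappa_j(X_j,I_j,0)$, which is its bracket with $\frac{\kappa_j}2Y_j$. So Lemma \ref{lem:ham} gives, for any function $f(I,X,Y,\vec\theta)$,
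\begin{equation}\label{flow}
\frac{df}{d\theta_l}=\partial_lf+\{f,g_l\},
\end{equation}
where $\partial_l$ is the derivative in $\theta_l$ at fixed $I,X,Y$.

Substituting $\gamma_jq_j^2=(I_j+X_j)/k_j$, $\gamma_jp_j^2=k_j(I_j-X_j)/4$ and $\gamma_jq_jp_j=Y_j/2$ in \eqref{H}, we find
\begin{equation}\label{h1}
h_j=I_j+\frac\sa2(I_j-X_j)+\frac{\beta_j^2\sa}{2(1+\sa)}(I_j+X_j)-\sum_{l\ne j}T_{jl},
\end{equation}
where
\begin{align}
T_{jl}&=\frac{2x_j}{k_j}\gamma_j\gamma_l(x_j-x_l)L(x_j,x_l)^2\label{T1}\\
&=\frac{k_j'}{2(k_j^2-k_l^2)}\Big[k_l(I_j+X_j)(I_l-X_l)+\frac{k_j^2}{k_l}(I_j-X_j)(I_l+X_l)-2k_jY_jY_l\Big]\nonumber\\
&=\frac{k_j'}{2k_l}(I_j-X_j)(I_l+X_l)-c^+_{jl}(I_jI_l-\re Z_jZ_l)+c^-_{jl}(I_jI_l-\re Z_j\bar Z_l).\label{T2}
\end{align}
Therefore $h_j=I_j+\cQ_j+\cR_j$, with
\begin{align}
\cQ_j&=\beta_j^2\sa X_j+\sum_{l=1}^mc_{jl}^+(I_jI_l-\re Z_jZ_l)-\sum_{l\ne j}c_{jl}^-(I_jI_l-\re Z_j\bar Z_l),\label{Q}\\
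\cR_j&=-\frac{\beta_j^2\sa^2}{2(1+\sa)}(I_j+X_j).\nonumber
\end{align}

We call \emph{oscillating monomials} the functions $Z_j$, $I_lZ_j$ and $Z_jZ_l$ (any $j,l$), the functions $Z_j\bar Z_l$ ($j\ne l$), and their conjugates. Up to a linear combination of these, $\cQ_j$ equals
\[
\cP_j(I)=\frac{1+3\beta_j^2}{4k_j}I_j^2+\sum_{l\ne j}(c^+_{jl}-c^-_{jl})I_jI_l .
\]
On the other hand, $2\pi^2\partial_j\sigma_\alpha^2(x_j)=3\kappa_j-\frac2{k_j}=\frac{1+3\beta_j^2}{k_j}$ and $\pi^2\partial_j\Sigma_\alpha(x_j,x_l)=c^+_{jl}-c^-_{jl}$. This gives the key identity
\begin{equation}\label{key}
\partial_j\cM_\alpha=v_j+\cP_j(v),\qquad v_j:=u_j/\pi .
\end{equation}

\subsection{An a priori bound}

\begin{lemma}\label{lem:apriori}
For each $U_0$ there are $\theta_*,\rho_*$, depending only on $m$ and $U_0$, such that $|\sa|\le\frac12$ and $\rho\le\rho_*$ whenever $U\le U_0$ and $\theta_*\le\theta_1<\dots<\theta_m$.
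\end{lemma}
\begin{proof}
In this proof constants may depend on $U_0$. Suppose that $\theta_1\ge1$, $1+\sa\ne0$ and $\rho\le\theta_1/4$; then $|\sa|\le\frac12$. By \eqref{pos}, \eqref{ident} and Lemma \ref{lem:dens}, $h_j=\bigO(1)$. By \eqref{T2} and Lemma \ref{lem:coef}, $T_{jl}=\bigO(\rho^2/\theta_1+\rho^2/d_{jl})$. If $d_{jl}\le\theta_1$, then $x'$ varies by a bounded factor between $\theta_j$ and $\theta_l$. In that case \eqref{T1} and \eqref{pos} also give $T_{jl}=\bigO(|x_j-x_l|k_l/x_l)=\bigO(d_{jl})$. Inserting these bounds in \eqref{h1} yields
\begin{equation}\label{boot}
\rho\le C_*\Big(1+\frac{\rho^2}{\theta_1}+\rho\sum_{j<l}\min\Big\{\frac{d_{jl}}\rho,\frac\rho{d_{jl}}\Big\}\Big).
\end{equation}

Fix an integer $N$ with $C_*(2^{-N}+2m^2/N)\le\frac12$, and let $\theta_*=4^{N+1}(1+C_*)$. For every $d>0$ we have $\sum_{n\in\mathbb Z}\min\{2^{-n}d,2^n/d\}\le4$. So there is an integer $n\in[N,2N)$, depending only on $\vec\theta$, such that the sum in \eqref{boot} is at most $2m^2/N$ for $\rho=2^n$. If $\theta_1\ge\theta_*$, then \eqref{boot} is false for this value of $\rho$.

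Now replace $\vec u$ by $s\vec u$ and let $s$ increase from $0$ to $1$. At $s=0$, $\rho=\sa=0$. The function $\sa$ is continuous in $s$, and so is $\rho$ as long as $|\sa|\le\frac12$. Hence $\rho$ never reaches $2^n$, and we can take $\rho_*=4^N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $V=1+U$. We first assume that $\Delta\ge C_0V$, where $C_0$ is a large constant. Keeping $\alpha$ and $\vec u$ fixed, we move the points along
\[
\theta_j(t)=\theta_j+jt,\qquad t\ge0 .
\]
A dot denotes $d/dt$, and $\partial_t=\sum_jj\partial_j$. Both $\theta_1(t)$ and all $d_{jl}(t)$ are at least $d=d(t):=\pi\Delta+t$.

\paragraph{Behavior as $t\to+\infty$.} No uniformity in $\alpha$ or $\vec u$ is needed in this step. Consider configurations at distance at most $1$ from $\vec\theta(t)$. For these, $x_j/t^2\to j^2$, so $\cE_\alpha\to0$ uniformly by \eqref{input}. By \eqref{key}, increasing $\theta_j$ by $1$ therefore changes $\log E_\alpha$ by $v_j+o(1)$. On the other hand, by \eqref{flow} and Lemmas \ref{lem:coef} and \ref{lem:apriori},
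\[
\frac{dh_j}{d\theta_j}=\partial_jh_j+\frac{\kappa_j}2\{h_j,Y_j\}\to0
\]
uniformly on these configurations. Hence $h_j\to v_j$, and so
\begin{equation}\label{infty}
\cE_\alpha\to0,\qquad g_j\to v_j,\qquad I_j\to v_j\qquad\text{as }t\to+\infty .
\end{equation}

\paragraph{Asymptotics for $I_j$.} Let $[t_0,+\infty)$ be an interval on which $1+\sa\ne0$ and $\rho\le U$. Such an interval exists because $\rho\to U/\pi$. On it we have $|\sa|\le\frac12$. Since $\{h_j,h_l\}=0$, equation \eqref{flow} gives
\[
\dot g_j=\partial_tg_j+\sum_{l\ne j}\frac l2\big(\kappa_l\{h_j,Y_l\}-\kappa_j\{h_l,Y_j\}\big).
\]
By Lemma \ref{lem:coef}, $\cR_j$ and its brackets with $I_l,X_l,Y_l$ are $\bigO(U^3/d^2)$, and $\partial_t\cR_j=\bigO(U^3/d^3)$. Thus
\begin{equation}\label{gdot}
\dot g_j=\frac{\dot\kappa_j}2Y_j+\partial_t\cQ_j+\sum_{l\ne j}\frac l2\big(\kappa_l\{\cQ_j,Y_l\}-\kappa_j\{\cQ_l,Y_j\}\big)+\bigO\Big(\frac{U^3}{d^3}\Big).
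\end{equation}
The right-hand side is $\bigO(UV/d^2)$. We integrate from $+\infty$, using \eqref{infty} and $g_j-I_j=\bigO(UV/d)$, and obtain
\begin{equation}\label{action}
I_j=v_j+\bigO(UV/d).
\end{equation}
If $C_0$ is large, this gives $\rho\le U/2$ on $[t_0,+\infty)$. By continuity we may therefore take $t_0=0$.

\paragraph{Oscillatory integrals.} By \eqref{flow}, $\dot I_j=\bigO(UV/d)$ and $\dot Z_j=-2ijZ_j+\bigO(UV/d)$. The speeds $1,\dots,m$ are positive and distinct. So an oscillating monomial $\Pi$ of degree $p\in\{1,2\}$ satisfies $\dot\Pi=i\Omega\Pi+\bigO(U^pV/d)$, with a constant $|\Omega|\ge2$. If $n\in\{1,2\}$, $c(t)=\bigO(d^{-n})$ and $\dot c(t)=\bigO(d^{-n-1})$, an integration by parts gives
\begin{equation}\label{ibp}
\int_t^{+\infty}c\,\Pi\,dt=\bigO\big(U^pVd^{-n}\big).
\end{equation}

\paragraph{Asymptotics for $h_j$.} For $l\ne j$, \eqref{Q} yields
\[
\tfrac12\{\cQ_j,Y_l\}=\frac{\beta_j^2}{k_l}X_j(I_l+X_l)+(c^+_{jl}-c^-_{jl})(I_jX_l-X_jI_l),
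\]
which contains only oscillating monomials. So \eqref{gdot} has the form
\[
\dot g_j=(\partial_t\cP_j)(I)+\sum c\,\Pi+\bigO(U^3/d^3),
\]
where the sum is finite and, by Lemma \ref{lem:coef}, $c=\bigO(d^{-2})$ and $\dot c=\bigO(d^{-3})$. By \eqref{action}, replacing $I$ by $v$ in the first term costs $\bigO(U^2V/d^3)$. Integrating with \eqref{ibp} and \eqref{infty}, we get $g_j=v_j+\cP_j(v)+\bigO(UV^2/d^2)$. By \eqref{key}, this means
\begin{equation}\label{dE}
\frac{d\cE_\alpha}{d\theta_j}=-\frac{\kappa_j}2Y_j+\bigO\Big(\frac{UV^2}{d^2}\Big).
\end{equation}

\paragraph{Asymptotics for $\log E_\alpha$.} We multiply \eqref{dE} by $j$, sum over $j$, and integrate over $t\ge0$. By \eqref{infty} and \eqref{ibp} with $p=n=1$, we obtain $\cE_\alpha(\vec x,\vec u)=\bigO(UV^2/\Delta)$. This proves \eqref{main} for $\Delta\ge C_0V$. We choose $C_0\geq1$ so that this also holds for fewer than $m$ points.

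\paragraph{The range $\Delta<C_0V$.} Here we use the monotonicity of $N_\alpha$. Let $\tau=C_0V$ and $t_j=\nu_\alpha(x_j)$. For $j=1,\dots,m$ in turn, move $t_j$ to the nearest positive multiple of $\tau$ not used before, going right if $u_j>0$ and left if $u_j<0$. If no multiple is available on the left, then $t_j<m\tau$, and we delete the point. Each remaining point moves by at most $m\tau$.

These operations can only increase $E_\alpha$. The new configuration has $\Delta\ge\tau$, so its error is $\bigO(U\tau)$. It remains to bound the change of $\cM_\alpha$. Put $\ell=\log(2\tau/\Delta)$.

The terms with $\mu_\alpha$ change by $\bigO(U\tau)$. For retained points, each of $t_j$, $t_j+t_l$ and $|t_j-t_l|$ changes by $\bigO(\tau)$, and is at least $\Delta$ before and after the move. By \eqref{rough}, the corresponding quadratic terms change by $\bigO(U^2\ell)$. For a deleted point, \eqref{rough} gives $\Sigma_\alpha(x_j,x_l)=\bigO(\ell)$ for all $l\ne j$. Moreover $\cG(u)=-\frac{u^2}{4\pi^2}\log(1+|u|)+\bigO(u^2)$ for all real $u$, by \cite[\S5.17]{NIST}. Hence, for a deleted point,
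\[
\frac{u_j^2}2\sigma_\alpha^2(x_j)+\cG(u_j)=\frac{u_j^2}{4\pi^2}\Big(\log\frac{t_j}\tau+\log\frac\tau{1+|u_j|}+\bigO(1)\Big)=\bigO(U^2\ell+U\tau).
\]
Altogether $\cE_\alpha(\vec x,\vec u)\le C(U\tau+U^2\ell)\le C'UV^2/\Delta$. Moving the points in the opposite directions gives the lower bound. This completes the proof of \eqref{main}.

\paragraph{Derivatives in $\vec u$.} Let $D_n=2^n\pi\Delta$, and let $f_n(\vec u)$ be the increment of $\cE_\alpha$ along the path as $d(t)$ goes from $D_n$ to $D_{n+1}$. Then $\cE_\alpha=-\sum_{n\ge0}f_n$. With constants now depending on $U_0$ and $p$, \eqref{main} gives $f_n=\bigO(1/D_n)$ on the cube $[-U_0-1,U_0+1]^m$.

By \eqref{pos}, \eqref{ident}, Lemma \ref{lem:dens} and \eqref{key}, $d\cE_\alpha/d\theta_j$ is analytic and bounded in a fixed complex neighborhood of this cube. So $f_n=\bigO(D_n)$ there. Truncating the Chebyshev series of $f_n$, we approximate it within $1/D_n$, on a smaller fixed neighborhood, by a polynomial of degree $\bigO(\log D_n)$. Bernstein's inequality for the polynomial and Cauchy's estimate for the remainder give $\partial_u^pf_n=\bigO((\log D_n)^p/D_n)$ on $[-U_0,U_0]^m$. Summing over $n$ proves \eqref{mainder}. \qed

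\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $m=1$ and $\theta\ge CV$ with $C$ large, and drop the subscripts. By \eqref{action}, $I\ne0$, so we can write $Z=Ie^{-i\phi}$, with $\{\phi,I\}=2$. By \eqref{h1},
\begin{gather*}
g=\Big(1-\frac\kappa2\sin\phi\Big)I+f_2I^2+f_3I^3+\bigO\Big(\frac{U^4}{\theta^3}\Big),\\
f_2=\frac{\sin^2\phi+\beta^2(1+\cos\phi)^2}{2k},\qquad f_3=-\frac{\beta^2(1+\cos\phi)^3}{2k^2}.
\end{gather*}
Solve the exact relation $g=g(I,\phi,\theta)$ for $I$, as $I=\cI(g,\phi,\theta)$ with $|g|\le2U$. Then $\cI-g=\bigO(UV/\theta)$. Up to second order, each derivative in $\theta$ multiplies this bound by $1/\theta$, and each derivative in $g$ by $1/U$. Let $\langle\cdot\rangle$ denote the mean over $\phi$. Put $\cJ=\langle\cI\rangle$ and $\tilde\cI=\cI-\cJ$; thus $\cJ$ is the usual adiabatic invariant.

By \eqref{flow}, $\frac{dg}{d\theta}=\partial_\theta g$ and $\frac{d\phi}{d\theta}=2\partial_Ig=2+\bigO(V/\theta)$. With $\phi$ as the independent variable, this reads $\frac{d\theta}{d\phi}=\frac12\partial_g\cI$ and $\frac{dg}{d\phi}=-\frac12\partial_\theta\cI$. Hence
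\[
2\frac{d\cJ}{d\phi}=\partial_\theta\cJ\,\partial_g\tilde\cI-\partial_g\cJ\,\partial_\theta\tilde\cI .
\]
The right-hand side has mean zero. So it equals $\partial_\phi\Psi$ for a periodic function $\Psi(g,\phi,\theta)=\bigO(UV/\theta^2)$, and $\frac d{d\phi}(2\cJ-\Psi)=\bigO(UV/\theta^3)$. Since $\cJ\to v$ at infinity, we get $\cJ=v+\bigO(UV/\theta^2)$.

Put $\omega=UV/\theta^2+U^4/\theta^3$. Inverting the expansion of $g$ and averaging gives $\cJ=g-\langle f_2\rangle g^2+\langle2f_2^2-f_3\rangle g^3+\bigO(\omega)$. We compute
\[
\langle f_2\rangle=\frac{1+3\beta^2}{4k},\qquad\langle f_2^2\rangle-\langle f_2\rangle^2=\frac{17\beta^4-2\beta^2+1}{32k^2},\qquad\langle f_3\rangle=-\frac{5\beta^2}{4k^2}.
\]
Inverting once more,
\[
g=v+\langle f_2\rangle v^2+\big(2\langle f_2\rangle^2-2\langle f_2^2\rangle+\langle f_3\rangle\big)v^3+\bigO(\omega)=v+\cP(v)-\frac{(1+17\beta^2)k'}{16k^2}v^3+\bigO(\omega).
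\]
We integrate from $\theta$ to $+\infty$, using \eqref{key} and \eqref{ibp} with $p=n=1$:
\[
\cE_\alpha=\frac{v^3}{16}\Big(\frac1k+\frac{17\alpha^2}{3k^3}\Big)+\bigO\Big(\frac{UV}\theta+\frac{U^4}{\theta^2}\Big).
\]
This is \eqref{sharp2}. By \eqref{k}, the first term has modulus at least $|v|^3/(48\theta)$. So \eqref{sharp1} holds when $U$ exceeds an absolute constant $U_1$ and $C$ is large.

If $U\le U_1$, then \eqref{dE} and \eqref{action} give $\frac{d\cE_\alpha}{d\theta}=\frac{\kappa v}2\sin\phi+\bigO(U/\theta^2)$. Any $\theta$-interval of length $2\pi$ contains a subinterval on which $\phi$ runs between two consecutive multiples of $\pi$. Across it, $\cE_\alpha$ changes by at least $cU/\theta$. This proves \eqref{sharp1} in the remaining case. \qed

\section{Proof of Theorem \ref{thm:merge}}\label{sec:merge}

In this section constants depend on $m$ and $U_0$.

\subsection{Merging points}
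Assume $\theta_1\ge\theta_*$, so that $\rho=\bigO(1)$ by Lemma \ref{lem:apriori}. When two points move at the same speed, the singular coefficients in \eqref{Q} combine into a regular one:
\begin{equation}\label{cancel}
c^-_{jl}+c^-_{lj}=-\frac{\beta_j^2}{2k_l}-\frac{\beta_l^2}{2k_j}.
\end{equation}
Since $2X_jX_l=\re(Z_jZ_l+Z_j\bar Z_l)$, it follows that
\begin{equation}\label{Qsum}
\sum_j\cQ_j=\sum_{j,l}\Big[\Lambda_{jl}I_jI_l+\frac{\beta_j^2}{k_l}X_jI_l+\Big(\frac{\beta_j^2}{2k_l}-c^+_{jl}\Big)\re Z_jZ_l\Big],\qquad\Lambda_{jl}=c^+_{jl}+\frac{\beta_j^2}{2k_l}.
\end{equation}
The monomials $Z_j\bar Z_l$, which do not oscillate at equal speeds, have cancelled. Likewise $\sum_j\cP_j(v)=\sum_{j,l}\Lambda_{jl}v_jv_l$. The estimate \eqref{action} is no longer available, and the next lemma replaces it.

\begin{lemma}\label{lem:partial}
Let $\theta_0=0$ and $\delta_n=\min\{\theta_1,\theta_n-\theta_{n-1}\}$. Then $\sum_{j\ge n}(I_j-v_j)=\bigO(1/\delta_n)$ for $1\le n\le m$.
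\end{lemma}
\begin{proof}
Replace $\theta_j$ by $\theta_j+t$ for $j\ge n$, and let $g=\sum_{j\ge n}g_j$. By \eqref{flow}, $\dot g=\partial_tg+\{g,g\}=\partial_tg$.

By \eqref{cancel}, $g-\sum_{j\ge n}I_j$ depends on $\vec\theta$ only through the functions \eqref{basic} and the $c^-_{jl}$ with $l<n\le j$. It has bounded derivatives with respect to these quantities, and it vanishes when they all do. Each of them is nonnegative, nonincreasing in $t$, and $\bigO(1/\delta_n)$. Hence $g=\sum_{j\ge n}I_j+\bigO(1/\delta_n)$ at $t=0$, and $g$ has total variation $\bigO(1/\delta_n)$ on $[0,+\infty)$.

Let $g_\infty$ be its limit. Then $\frac d{dt}\log E_\alpha=g-\frac12\sum_{j\ge n}\kappa_jY_j\to g_\infty$. But $\Delta$ does not decrease along this path, so \eqref{main} and \eqref{rough} give $t^{-1}\log E_\alpha\to\sum_{j\ge n}v_j$. Thus $g_\infty=\sum_{j\ge n}v_j$.
\end{proof}

Now replace every $\theta_j$ by $\theta_j+t$. Put $d=\theta_1(t)$ and $g=\sum_jg_j$. All coefficients in \eqref{Qsum} are regular, so $\dot I_j=\bigO(1/d)$ and $\dot Z_j=-2iZ_j+\bigO(1/d)$. Thus \eqref{ibp} holds, with right-hand side $\bigO(d^{-n})$, for $Z_j$, $I_lZ_j$, $Z_jZ_l$ and their conjugates. With $\Pi$ running over these monomials,
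\[
\dot g=\partial_tg=\sum_{j,l}\dot\Lambda_{jl}I_jI_l+\sum c\,\Pi+\bigO(d^{-3}),\qquad c=\bigO(d^{-2}),\quad\dot c=\bigO(d^{-3}).
\]

The number $\dot\Lambda_{jl}$ is the value at $(\theta_j,\theta_l)$ of a single function on $[d,+\infty)^2$, which is $\bigO(d^{-2})$ and has gradient $\bigO(d^{-3})$. So $\dot\Lambda_{nl}-\dot\Lambda_{n-1,l}=\bigO(\delta_nd^{-3})$, with the convention $\dot\Lambda_{0l}=0$. Summation by parts and Lemma \ref{lem:partial} give $\sum_j\dot\Lambda_{jl}(I_j-v_j)=\bigO(d^{-3})$, and the same holds in the second index. We may therefore replace $I_jI_l$ by $v_jv_l$ above.

Integrating, and using $g\to\sum_jv_j$ and \eqref{key}, we get $g=\frac d{dt}\cM_\alpha+\bigO(d^{-2})$. Hence $\frac d{dt}\cE_\alpha=-\frac12\sum_j\kappa_jY_j+\bigO(d^{-2})$. One more application of \eqref{ibp} gives
\[
\cE_\alpha(\vec x,\vec u)=\lim_{t\to+\infty}\cE_\alpha(\vec x(t),\vec u)+\bigO(1/\theta_1).
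\]

It remains to identify the limit, which is taken at fixed $\alpha$. With $w_1=\exp(\bar u\mathbf 1_{(0,x_1]})$, we have
\[
E_\alpha(\vec x,\vec u)=E_\alpha(x_1,\bar u)\det\big(1+L_{w_1}(w-w_1)\big).
\]
Pass unitarily to the variable $s=(\sqrt x-\sqrt{x_1})/\pi$, and extend by zero to $L^2(\mathbb R)$. The points $x_j(t)$ converge to $t_j$ in this variable. By the large argument asymptotics of $J_\alpha$, the kernel $K$ converges locally uniformly to the sine kernel.

Since $K$ and $S$ are orthogonal projections, $K\to S$ strongly and $K(\cdot,s)\to S(\cdot,s)$ in norm. The uniformly bounded operators $(Kw_1K+1-K)^{-1}$ then converge strongly too. So the kernel of $L_{w_1}$ converges pointwise, and locally boundedly, to that of $S_{\bar u}$. By Hadamard's inequality, the Fredholm series above converges to the determinant in $\cE_{\sin}$.

Finally, $\cE_\alpha(x_1,\bar u)\to0$, $\sigma_\alpha^2(x_j)-\sigma_\alpha^2(x_1)\to0$, and $\sigma_\alpha^2(x_1)-\Sigma_\alpha(x_j,x_l)\to\frac1{2\pi^2}\log(2\pi|t_j-t_l|)$. So the limit is $\cE_{\sin}(\vec t,\vec u)$, which proves part 1.

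\subsection{Points near or below the edge}
Let $f=\sum_{j\le n}u_j\mathbf 1_{(0,x_j]}$ and $\tilde f=-\sum_{j>n}u_j\mathbf 1_{(x_j,+\infty)}$. For $s\in[0,1]$, let $L_1$ and $L_2$ be the operators $L_w$ with $w=e^{sf}$ and $w=e^{sf+\tilde f}$. Since $wL_w$ does not change when $w$ is multiplied by a constant,
\begin{equation}\label{edge}
\log\frac{E_\alpha(\vec x,\vec u)}{E_\alpha(\vec x'',\vec u'')}=\int_0^1\mathrm{tr}(fe^{sf}L_2)\,ds,\qquad\log E_\alpha(\vec x',\vec u')=\int_0^1\mathrm{tr}(fe^{sf}L_1)\,ds .
\end{equation}
By \eqref{pos} and \eqref{diag}, the first integral is $\bigO(x_n\max_{[0,x_n]}\varphi^2)$, also for $\vec u$ in a complex neighborhood. Under the assumptions of part 3, this is $\bigO(e^{-c\alpha})$ by the bound $|J_\alpha(\alpha z)|\le\big(ze^{\sqrt{1-z^2}}/(1+\sqrt{1-z^2})\big)^\alpha$, $0<z\le1$ \cite[\S10.14]{NIST}. Part 3 follows, the derivatives by Cauchy's estimate.

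For part 2, let $\mathbf 1_<$ and $\mathbf 1_>$ be the indicators of $(0,x_n]$ and $(x_{n+1},+\infty)$. Put $b=e^{\tilde f}-1$, so that $b=b\mathbf 1_>$. The resolvent identity gives
\[
L_2-L_1=-L_1bL_1+L_1bL_2bL_1,\qquad\mathbf 1_>L_1\mathbf 1_<=\mathbf 1_>K\mathbf 1_<\big(1-(e^{sf}-1)L_1\mathbf 1_<\big).
\]
Hence the two integrals in \eqref{edge} differ by $\bigO(\|\mathbf 1_>K\mathbf 1_<\|_{\mathrm{HS}}^2)$.

Define $z>x_n$ by $\nu_\alpha(z)=1+\nu_\alpha(x_n)$, and write $k_y=\sqrt{y-\alpha^2}$. By \eqref{k},
\[
\frac{k_z}{k_{x_{n+1}}}\le\Big(\frac{\nu_\alpha(z)}{\nu_\alpha(x_{n+1})}\Big)^{1/3}\le\frac12 .
\]
Let $x\le z$ and $y\ge x_{n+1}$, so that $y-z\ge\frac34k_y^2$. By \eqref{diag} and Lemma \ref{lem:dens},
\[
\psi(y)^2\le Ck_y,\qquad\varphi(y)^2\le\frac C{k_y},\qquad\int_0^z\varphi^2\le Ck_z,\qquad\psi(x)^2\le Ck_z+(y-x)\varphi(x)^2 .
\]
Inserting these in \eqref{kernel} gives $\int_0^zK(x,y)^2dx\le Ck_z/k_y^3$. Integrating over $y$, we get $\|\mathbf 1_>K\mathbf 1_<\|^2_{\mathrm{HS}}\le Ck_z/k_{x_{n+1}}$. This proves part 2. \qed

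\section{Proof of Theorem \ref{thm:rig}}\label{sec:rig}

All estimates in this section are uniform in $\alpha$. Since $|\mu_\alpha-\nu_\alpha|\le1$, we may work with $\nu_\alpha$. For $t>0$, let $\sh(t)=\sqrt2\pi\big(N_\alpha(\nu_\alpha^{-1}(t))-t\big)$.

\paragraph{Upper bound.} We argue as in \cite{CC2,CL}. By \eqref{main} and \eqref{rough}, $\mathbb E[e^{\pm\sqrt2\sh(t)}]\le Ct$ for $t\ge1$. Let $\eta>0$. By Markov's inequality and a union bound, with probability tending to $1$ we have $|\sh(t)|\le(\sqrt2+\eta)\log n$ for all integers $1\le t\le2\lambda n$. By monotonicity of $N_\alpha$, this implies $|\nu_\alpha(\xi_{\alpha,j})-j|\le(\frac1\pi+\eta)\log n+2$ for all $j\le\lambda n$.

\paragraph{Lower bound.} We use the multiscale second moment method \cite{Kis,ABB}, with exponential weights as in \cite{Ber}. The coarse versions of $\sh$ will be averages over finitely many points, so that Theorem \ref{thm:main} is the only input.

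We may assume $\lambda\le2$. For integers $t,s\in[n,\lambda n]$, let
\[
\Gamma(t,s)=1-\frac{\log\max\{1,|t-s|\}}{\log n}\in[0,1].
\]
Take a fixed number of such integers $t_p$, with repetitions allowed, and fixed real numbers $a_p$. By \eqref{main} and \eqref{rough},
\begin{equation}\label{gauss}
\log\mathbb E\big[e^{\sum_pa_p\sh(t_p)}\big]=\frac{\log n}2\sum_{p,q}a_pa_q\Gamma(t_p,t_q)+\bigO(1).
\end{equation}

Fix, in this order, $\gamma\in(0,\sqrt2)$, an integer $R\ge3$, a small $\eta>0$ and a large integer $M$. Let $\mathcal T$ be the set of integers in the middle third of $[n,\lambda n]$. For $t\in\mathcal T$ and $1\le i\le R-1$, put
\[
\ell_i=\lfloor n^{1-i/R}\rfloor,\qquad B_i(t)=\frac1M\sum_{b=1}^M\sh(t+b\ell_i),\qquad D_i(t)=B_i(t)-B_1(t),\qquad r_i=\frac{i-1}R .
\]
For all but at most $M$ of the $M^2$ pairs $(b,b')$, the distance between $t+b\ell_i$ and $s+b'\ell_j$ is within a factor $8M$ of $\max\{\ell_i,\ell_j,|t-s|\}$. So \eqref{gauss} extends to linear combinations of the $B_i(t)$, with the pair $B_i(t),B_j(s)$ assigned the value
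\[
\min\{i/R,\,j/R,\,\Gamma(t,s)\}+\bigO(1/M)
\]
in place of $\Gamma$, for large $n$. The implied constant here is absolute. For the pair $D_i(t),D_j(s)$, the value is
\begin{equation}\label{cov}
\min\{r_i,\,r_j,\,(\Gamma(t,s)-1/R)_+\}+\bigO(1/M).
\end{equation}

Let $W_t=e^{\gamma D_{R-1}(t)}/\mathbb E[e^{\gamma D_{R-1}(t)}]$. Let $\mathcal A_t$ be the event that $|D_i(t)-\gamma r_i\log n|\le\eta\log n$ for all $i$, and put
\[
\mathcal Z=\frac1{|\mathcal T|}\sum_{t\in\mathcal T}W_t\mathbf 1_{\mathcal A_t}.
\]
Markov's inequality for $e^{\pm\eta D_i(t)}$ and \eqref{cov} give $\mathbb E[W_t\mathbf 1_{\mathcal A_t^c}]\le n^{-\eta^2/2+\bigO(1/M)}$. Hence $\mathbb E[\mathcal Z]\to1$. We split $\mathbb E[\mathcal Z^2]$ into distant and close pairs.

Suppose $|t-s|\ge n^{1-1/(2R)}$. The points that occur in $W_tW_s$ are then at mutual distances at least $\ell_{R-1}\to+\infty$. By \eqref{main}, $\log\mathbb E[W_tW_s]$ equals $o(1)$ plus the terms with $\Sigma_\alpha$ that couple a point of $W_t$ to a point of $W_s$. The exponents in $W_t$ sum to zero, and by Lemma \ref{lem:coef} the $\theta$-derivative of $\Sigma_\alpha$ is $\bigO(1/|t-s|)$ there. So these terms add up to $\bigO(M\ell_1/|t-s|)=o(1)$. Thus $\mathbb E[W_tW_s]=1+o(1)$.

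Suppose $|t-s|<n^{1-1/(2R)}$, and let $i=\min\{\lceil R\,\Gamma(t,s)\rceil,R-1\}$. Then $r_i\le\Gamma(t,s)$. By \eqref{cov}, the pair $D_{R-1}(t)-D_i(t)$, $D_{R-1}(s)$ has the value $\bigO(1/M)$. Using $\mathbf 1_{\mathcal A_t}\le e^{-\gamma D_i(t)}n^{\gamma^2r_i+\gamma\eta}$, we get
\[
\mathbb E[W_tW_s\mathbf 1_{\mathcal A_t}]\le n^{\gamma^2r_i/2+\gamma\eta+\bigO(1/M)}\le\Big(\frac n{\max\{1,|t-s|\}}\Big)^{\gamma^2/2}n^{\gamma\eta+\bigO(1/M)}.
\]
These pairs contribute at most $n^{-(1-\gamma^2/2)/(2R)+\gamma\eta+\bigO(1/M)}$ to $\mathbb E[\mathcal Z^2]$. This is $o(1)$ for $\eta$ small and $M$ large.

Hence $\mathbb E[\mathcal Z^2]\le1+o(1)$, and $\mathbb P(\mathcal Z>0)\ge\mathbb E[\mathcal Z]^2/\mathbb E[\mathcal Z^2]\to1$. Also $\mathbb E[e^{-\sqrt RB_1(t)}]\le n$ for $M$ and $n$ large. So, with probability tending to $1$, $B_1(t)\ge-3R^{-1/2}\log n$ for all $t\in\mathcal T$. On these two events, some $t\in\mathcal T$ satisfies
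\[
B_{R-1}(t)\ge\big(\gamma(1-2/R)-\eta-3R^{-1/2}\big)\log n .
\]
The same bound then holds for $\sh(t')$ at one of the $M$ points $t'$ in this average. The constant can be made arbitrarily close to $\sqrt2$.

For $j=N_\alpha(\nu_\alpha^{-1}(t'))$ we have $j-\nu_\alpha(\xi_{\alpha,j})\ge\sh(t')/(\sqrt2\pi)$, and $j\in[n,\lambda n]$ by the upper bound. This proves the lower bound for the minus sign. For the plus sign, apply the same argument to $-\sh$, which also satisfies \eqref{gauss}, and take $j=N_\alpha(\nu_\alpha^{-1}(t'))+1$. \qed

\end{document}
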